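\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\hc}{\mathbf{H}^2_{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[The magic 3-manifold from six round caps]{A short proof of the spherical CR uniformization of the magic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical CR uniformization, complex hyperbolic triangle groups, chain link, Dehn filling.}
\subjclass[2010]{20H10, 57M50, 22E40, 51M10.}

\begin{abstract}
Ma and Xie proved that the 3-manifolds at infinity of the complex hyperbolic triangle groups $\Delta_{3,\infty,\infty;\infty}$ and $\Delta_{3,4,\infty;\infty}$ are the magic manifold $6^3_1$ and the census manifold $m295$. We give one short proof of both theorems, with all calculations done by hand. The Ford domains are replaced by six round caps in $S^3$, cut off by the facets of a product of two triangles.

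The same proof shows that for every $m\geq 3$ the manifold at infinity of $\Delta_{3,m,\infty;\infty}$ is the Dehn filling of one cusp of $6^3_1$ with slope $m-2$. This is the first half of a conjecture of Ma and Xie.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The boundary of the complex hyperbolic plane $\hc$ is a 3-sphere. A 3-manifold locally modelled on the action of $\mathbf{PU}(2,1)$ on this sphere is called \emph{spherical CR}. If a discrete subgroup acts freely on its domain of discontinuity in $S^3$, the quotient is such a manifold. It is called the \emph{manifold at infinity} of the group, and the group is said to \emph{uniformize} it. Naming this manifold has usually been laborious, even when discreteness is clear.

Most of the known hyperbolic examples come from triangle groups. Let $I_1,I_2,I_3$ be complex reflections of order two. Suppose that the mirrors of the pairs $(I_2,I_3)$, $(I_3,I_1)$, $(I_1,I_2)$ meet at angles $\pi/p$, $\pi/q$, $\pi/r$, where the value $\infty$ means that the product of the pair is parabolic. If $I_1I_3I_2I_3$ is parabolic as well, the group $\langle I_1,I_2,I_3\rangle$ is denoted by $\Delta_{p,q,r;\infty}$. Its \emph{even subgroup} is $\langle I_1I_2,I_2I_3\rangle$.

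Schwartz \cite{SchActa} obtained the first hyperbolic manifold at infinity, from an ideal triangle group. The even subgroup of $\Delta_{3,3,4;\infty}$ uniformizes the figure-eight knot complement, by Deraux and Falbel \cite{DF}. That of $\Delta_{3,3,\infty;\infty}$ uniformizes the Whitehead link complement, by Parker and Will \cite{PW}. Acosta \cite{Ac} showed that the groups $\Delta_{3,3,n;\infty}$ give Dehn fillings of the latter. The groups $\Delta_{4,\infty,\infty;\infty}$ and $\Delta_{4,4,n;\infty}$ are treated in \cite{MXX} and \cite{MX2}. These proofs work out the faces of a Ford or Dirichlet domain. Further link complements are the subject of the preprint \cite{QA}, whose text we have not seen.

\subsection{Our result}
For $m\in\{3,4,\dots,\infty\}$, let $M_m$ be the manifold at infinity of the even subgroup of $\Delta_{3,m,\infty;\infty}$. We give a new proof of the two main theorems of \cite{MX}.

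\begin{thm}[Ma and Xie]\label{thm:magic}
$M_\infty$ is homeomorphic to the magic manifold $6^3_1$, the complement of the alternating chain link with three components.
\end{thm}

\begin{thm}[Ma and Xie]\label{thm:m295}
$M_4$ is homeomorphic to the manifold $m295$ of the SnapPy census.
\end{thm}

In \cite{MX} each group has its own Ford domain, whose ideal boundary is a handlebody of infinite genus. This handlebody is cut into balls along specially constructed surfaces, and the resulting fundamental group is recognized by \texttt{Magma}. Our argument treats all $m$ together, in three steps.
\begin{itemize}
\item We put the fixed point of $I_2I_3$ at the centre of the unit ball. The images of the mirror of $I_1$ under $\langle I_2,I_3\rangle$ lie in six real hyperplanes. These bound a product $P$ of two triangles and cut six round caps from $S^3$. Their intersection pattern follows from a comparison of cosines.
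\item The reflection $I_1$ does not preserve the boundary of its cap. We correct this by sliding points along Hopf circles. Klein combination then shows that $M_m$ is a quotient of $S^3\cap P$, with finitely many points deleted.
\item The edges of a triangular prism of $P$ give the Wirtinger presentation of the chain link. For finite $m$, a square of $P$ gives one more relation.
\end{itemize}
As in \cite{MX}, the last step passes from the fundamental group to the manifold by standard 3-manifold theory. The only computer output we quote is the census description of $m295$.

\subsection{The groups $\Delta_{3,m,\infty;\infty}$}
We obtain Theorem \ref{thm:m295} from the following statement. Slopes are measured as in \cite{MP}; see Subsection \ref{sub:3mfd}.

\begin{thm}\label{thm:fill}
For $3\leq m<\infty$, the manifold $M_m$ is the Dehn filling of one cusp of $6^3_1$ with slope $m-2$.
\end{thm}

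For $m=3$ this recovers the Whitehead link complement of \cite{PW}. In general it is the first half of the conjecture stated in \cite[\S1.3]{MX}. The second half, on filling two cusps, is not addressed here. Discreteness of these groups was already known, by Thompson \cite{Th} for $m=4,\infty$ and by \cite{PW,XWX} for finite $m$. It is reproved below.

Several ingredients have precedents. Domains centred at an elliptic fixed point are used in \cite{DF,PWX}. Ping-pong for complex hyperbolic triangle groups goes back to \cite{GP,SchAnn}, and Subsection \ref{sub:klein} is a form of Klein's combination theorem \cite{Mas}. Acosta \cite{Ac} explained how replacing a parabolic element by an elliptic one produces a Dehn filling. Prisms appear in Thurston's description of chain link complements \cite[\S6.8]{Thu}.

\textbf{Outline of the paper}: Section \ref{sec:back} collects the background. Section \ref{sec:rep} gives a normal form for the groups and describes the caps and the polytope $P$. Section \ref{sec:dom} constructs a fundamental domain. Section \ref{sec:mfd} identifies the quotient and proves the three theorems.

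\section{Background}\label{sec:back}

\subsection{Complex hyperbolic plane}
See \cite{Go} for details. We give $\C^3$ the form $\langle\mathbf x,\mathbf y\rangle=x_1\bar y_1+x_2\bar y_2-x_3\bar y_3$ and regard $\C^2$ as the subspace $x_3=0$. Then $\hc$ is the open unit ball $\ball\subset\C^2$, with centre $o$ and boundary $S^3$. A point $x$ has the lift $\mathbf x=(x,1)$.

The complex reflection with unit polar vector $\mathbf n$ will always be represented by the matrix $\mathbf x\mapsto\mathbf x-2\langle\mathbf x,\mathbf n\rangle\mathbf n$. Two distinct mirrors meet at angle $\pi/m$ exactly when $|\langle\mathbf n,\mathbf n'\rangle|=\cos(\pi/m)$. The product of the two reflections is parabolic exactly when $|\langle\mathbf n,\mathbf n'\rangle|=1$.

For $\gamma\in\mathbf U(2,1)$, let $f_\gamma(x)=-\langle\mathbf x,\gamma^{-1}\mathbf o\rangle$ be the last coordinate of $\gamma\mathbf x$. Then
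\begin{equation}\label{eq:cocycle}
f_{\gamma'\gamma}(x)=f_{\gamma'}(\gamma x)f_\gamma(x),
\end{equation}
and $|f_\gamma|$ depends only on the class of $\gamma$ in $\mathbf{PU}(2,1)$.

\subsection{The domain of discontinuity}
The limit set of a discrete group $\Gamma$ is the set of accumulation points of $\Gamma o$. It contains the parabolic fixed points. Its complement $\Omega$ in $S^3$ is the largest invariant open set on which $\Gamma$ acts properly discontinuously \cite{CG}.

\begin{lem}\label{lem:min}
Every orbit in $\Omega$ contains a point $x$ with $|f_\gamma(x)|\geq1$ for all $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
Let $y\in\Omega$ and $u=\gamma^{-1}(o)$. Then
\[
|f_\gamma(y)|=\frac{|1-\langle y,u\rangle|}{\sqrt{1-|u|^2}}\geq\frac{|y-u|^2}{2\sqrt{1-|u|^2}},
\]
which tends to infinity with $\gamma$. Let $\gamma_0$ minimize $|f_\gamma(y)|$. By \eqref{eq:cocycle}, the point $x=\gamma_0y$ works.
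\end{proof}

\subsection{The two 3-manifolds}\label{sub:3mfd}
Both $6^3_1$ and $m295$ are orientable cusped hyperbolic manifolds of finite volume \cite{MP,Snap}.

Take the alternating diagram of the chain link, mirrored if necessary and oriented so that all six crossings are positive. Number the components by $k\in\Z/3$. Component $k$ consists of two arcs $a_k$ and $b_{k+1}$, and the clasp between components $k-1$ and $k$ is formed by $b_k$ and $a_k$. Starting on $a_k$, component $k$ passes under $a_{k+1}$ and then under $b_k$. The Wirtinger presentation is therefore
\begin{equation}\label{eq:wirt}
\pi_1(6^3_1)=\langle\, a_k,b_k \mid a_{k-1}=a_kb_ka_k^{-1},\ \ b_{k+1}=b_ka_kb_k^{-1}\quad(k\in\Z/3)\,\rangle .
\end{equation}
As always, any one of the six relations follows from the others. Component $0$ has meridian $a_0$ and longitude
\[
\lambda=a_1b_0=a_1a_0^{-1}a_2a_0 .
\]
The slope $r\in\Z$ is the class $a_0^r\lambda$.

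The census \cite{Snap} gives the following presentation, which is also recorded in \cite[\S7.3]{MX}:
\begin{equation}\label{eq:census}
\pi_1(m295)=\langle\, s,t\mid st^{-4}s^2t^{-1}s^{-1}t^4s^{-2}t\,\rangle .
\end{equation}

We recognize both manifolds by the following standard fact.

\begin{prop}\label{prop:rigid}
Let $N$ be an orientable cusped hyperbolic 3-manifold of finite volume. Let $M$ be the interior of a compact connected orientable 3-manifold whose boundary is a nonempty union of tori. Then every isomorphism $\pi_1(M)\to\pi_1(N)$ is induced by a homeomorphism.
\end{prop}
\begin{proof}
The group $\pi_1(N)$ is neither cyclic nor a nontrivial free product. By prime decomposition \cite{He} and the Poincar\'e conjecture \cite{MT}, $M$ is irreducible. By the loop theorem its boundary tori are incompressible. Every $\Z^2$ in $\pi_1(N)$ is conjugate into a cusp group, so the isomorphism sends peripheral subgroups into peripheral subgroups. For compact orientable irreducible 3-manifolds with nonempty incompressible boundary, other than interval bundles, such an isomorphism is induced by a homeomorphism \cite[Corollary 6.5]{Wa}.
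\end{proof}

\section{The representations of the triangle groups $\Delta_{3,m,\infty;\infty}$}\label{sec:rep}

Fix $m\in\{3,4,\dots,\infty\}$. Put $c=\cos(\pi/m)$ and $\omega=e^{2\pi i/3}$. Let $\Gamma=\Delta_{3,m,\infty;\infty}$, with even subgroup $\Gamma^+$.

\subsection{A normal form}
After conjugation we have $I_3=J$ and $I_2=BJ$, where
\[
B(x_1,x_2)=(\omega x_1,\bar\omega x_2),\qquad J(x_1,x_2)=(x_2,x_1).
\]
The group $G=\langle B,J\rangle\subset\mathbf U(2)$ has order six. Its reflections $J$, $BJ$, $B^{-1}J$ are $I_3$, $I_2$, $I_3I_2I_3$. The reflection $B^kJ$ has unit polar vector $r_k=(1,-\omega^{-k})/\sqrt2$.

Let $\mathbf n=(v,d)$ be a unit polar vector of $I_1$, with $v=(v_1,v_2)$ and $d\geq0$. The definition of $\Gamma$ says that $|\langle v,r_0\rangle|=c$ and $|\langle v,r_{\pm1}\rangle|=1$. Since $2|\langle v,r_k\rangle|^2=|v|^2-2\re(\omega^{-k}v_1\bar v_2)$, this is equivalent to
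\[
v_1\bar v_2=\tfrac23(1-c^2),\qquad |v|^2=\tfrac23(2+c^2).
\]
In particular $|v|^2>4/3$ and $d^2=|v|^2-1>0$. Conjugate by a scalar of $\mathbf U(2)$, and replace $I_1$ by $JI_1J$ if necessary. We may then assume that $v$ is real and $v_1>v_2\geq0$. The mirror of $I_1$ is the zero set of
\[
\ell(x)=\langle x,v\rangle-d .
\]

\subsection{Six round caps}
Let $K=\{x\in S^3:\re\ell(x)\geq0\}$. We call the six sets $gK$, $g\in G$, the \emph{caps}. For example, when $m=\infty$ they are given by $\re(\omega^kx_j)\geq1/\sqrt2$.

\begin{lem}\label{lem:caps}
\begin{enumerate}
\item $K$ is disjoint from $B^{\pm1}K$, and the same holds for their convex hulls. Hence no point lies in three caps.
\item $K$ is tangent to $B^kJK$ if $k=\pm1$, or if $k=0$ and $m=\infty$. The point of tangency $p_k$ lies on the mirror of $I_1$ and is the fixed point of the parabolic element $I_1B^kJ$.
\item If $m<\infty$, the interiors of $K$ and $JK$ overlap.
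\end{enumerate}
\end{lem}
\begin{proof}
The cap $gK$ has centre $gv/|v|$ and angular radius $\rho$, where $\cos\rho=d/|v|$. So $\cos2\rho=1-2/|v|^2>-1/2$. The cosine of the angle between $v$ and $gv$ is
\[
-\tfrac12\quad\text{for }g=B^{\pm1},\qquad 1-2|\langle v,r_k\rangle|^2/|v|^2\quad\text{for }g=B^kJ.
\]
Comparing with $\cos2\rho$ gives the intersection pattern. Among any three elements of $G$, two differ by $B^{\pm1}$, so no point lies in three caps.

The point $p_k$ is a positive multiple of $v+B^kJv$. Hence it is fixed by $B^kJ$ and $\langle p_k,v\rangle$ is real. Thus $\ell(p_k)=0$, and $I_1$ also fixes $p_k$.
\end{proof}

Let $\Lambda_0$ be the finite set of all points at which two caps are tangent.

\subsection{A product of two triangles}
Let $P=\{x\in\C^2:\re\ell(gx)\leq0\text{ for all }g\in G\}$. Because $v_1>v_2\geq0$, the functions
\[
\xi=v_1x_1+v_2\bar x_2,\qquad \zeta=v_2\bar x_1+v_1x_2
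\]
are real-linear coordinates on $\C^2$. In these coordinates $B(\xi,\zeta)=(\omega\xi,\bar\omega\zeta)$, $J(\xi,\zeta)=(\zeta,\xi)$ and $\re\ell=\re\xi-d$. Therefore $P=T\times T$, where $T\subset\C$ is the equilateral triangle with vertices
\[
z_k=d(1-i\sqrt3)\,\omega^k,\qquad k\in\Z/3 .
\]
The facets of $P$ are the six prisms $gF$, where $F=[z_0,z_1]\times T$ is the facet on which $\re\ell=0$. The 2-faces are six triangles and nine squares. One of the squares is $Q=F\cap JF$.

\begin{lem}\label{lem:P}
\begin{enumerate}
\item The triangles of $P$ miss $\overline\ball$. Each square meets $\overline\ball$ in a point or a disc lying in the interior of the square. Discs occur only for $m<\infty$, in the squares $B^kQ$. The points are those of $\Lambda_0$.
\item $\im\ell$ is a positive multiple of $\im\xi+\kappa\im\zeta$, where $\kappa=2v_1v_2/|v|^2\in[0,1)$. The mirror of $I_1$ separates the two triangles of $F$, and meets each edge $[z_0,z_1]\times\{z_k\}$ in an interior point $e_k$.
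\end{enumerate}
\end{lem}
\begin{proof}
The triangles are the sets $gF\cap gBF$ and the squares are the sets $gF\cap gB^kJF$. Every edge lies in a triangle. So (1) is a restatement of Lemma \ref{lem:caps}.

Expanding gives $|v|^2(\im\xi+\kappa\im\zeta)=(v_1^2-v_2^2)\im\ell$. On the two triangles of $F$ we have $\im\xi=\pm\sqrt3\,d$ and $|\im\zeta|\leq\sqrt3\,d$. This proves (2).
\end{proof}

\section{A fundamental domain for the even subgroup of $\Delta_{3,m,\infty;\infty}$}\label{sec:dom}

In this section we describe $M_m$ as a quotient of
\[
X=(S^3\cap P)\setminus\Lambda_0 .
\]
The faces of $X$ are the $G$-translates of $S=X\cap F$. The main result is Theorem \ref{thm:dom}.

\subsection{The straight action}
Put
\[
(W,H)=(\langle I_1,J\rangle,\langle J\rangle)\ \text{ if }m<\infty,\qquad (W,H)=(\langle I_1\rangle,1)\ \text{ if }m=\infty .
\]
Then $W$ is a group of real matrices, dihedral of order $2m$ or cyclic of order two. It fixes the lift $\mathbf q$ of a point $q\in\ball\cap\R^2$.

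Taking derivatives at $q$ gives a linear action of $W$ on $\C^2$ by real matrices. This action permutes the rays issuing from $q$, and each ray meets $S^3$ once. We obtain a second action of $W$ on $S^3$, written $w*x$ and called the \emph{straight action}. It agrees with the original action on $H$. The map $x\mapsto I_1*x$ fixes the points of the mirror and reverses the signs of $\re\ell$ and $\im\ell$.

Let $E$ be the complement in $S^3$ of the open caps $g(\inte K)$, $g\in H$. Since $\ell(q)=0$,
\[
E=\{x\in S^3:\re(x-q)\in V\},\qquad V=\{\eta\in\R^2:\langle\eta,gv\rangle\leq0\text{ for }g\in H\}.
\]

\begin{lem}\label{lem:E}
\begin{enumerate}
\item The sets $w*E$ cover $S^3$, and $w*\inte E$ misses $E$ for $w\notin H$.
\item The set $E\cap\partial K$ is invariant under $x\mapsto I_1*x$. If $x$ and $w*x$ lie in $E$, then $w$ is a product of elements of $H$ and copies of $I_1$, each copy being applied to a point of $E\cap\partial K$.
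\item For $w\in W\setminus H$ we have $\re f_w\geq1$ on $E$ and $\re f_w>1$ on $\inte E$.
\end{enumerate}
\end{lem}
\begin{proof}
The linear action of $W$ on $\R^2$ is a reflection group. If $m=\infty$, the half-plane $V$ is a chamber. If $m<\infty$, then $V$ is bounded by the fixed lines of $I_1$ and $JI_1J$, and its interior contains the $J$-fixed vector $-q$. So $V$ is the union of two adjacent chambers exchanged by $J$. It is a sector of angle $2\pi/m$ for a $W$-invariant inner product.

This gives (1) and the first claim of (2). It gives the second claim when $\re(x-q)\neq0$, because a closed chamber meets each orbit once and the stabilizer of one of its nonzero vectors is trivial or generated by the reflection in a wall. The points with $\re(x-q)=0$ form an invariant circle in $E\cap\partial K$, and for them any word for $w$ will do.

We have $f_{I_1}=1-2d\,\ell$ and $f_{I_1J}=1-2d\,\ell\circ J$. This proves (3) for $m=\infty$. For $m<\infty$, the orbit $W\mathbf o$ is the vertex set of a regular $m$-gon in a real affine plane, and the neighbours of $\mathbf o$ are $I_1\mathbf o$ and $JI_1\mathbf o$. By convexity, $f_w-1$ is a combination of $f_{I_1}-1$ and $f_{I_1J}-1$ with nonnegative coefficients, not both zero.
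\end{proof}

\begin{thm}\label{thm:dom}
The group $\Gamma$ is discrete, and $\Gamma^+$ acts freely on $\Omega$. The manifold $M_m=\Omega/\Gamma^+$ is homeomorphic to the quotient of $X$ by the action of $B$ and the face pairing
\[
\sigma:JS\longrightarrow S,\qquad \sigma(x)=I_1*Jx .
\]
\end{thm}

\subsection{Straightening}
Let $U$ be the set of $x\in S^3$ for which the maximum of $\re\langle x,gv\rangle$ over $g\in G$ is attained only at elements of $H$. This set is open and $H$-invariant, and it is disjoint from $gU$ for $g\in G\setminus H$. By Lemma \ref{lem:caps}, $U$ misses $\Lambda_0$ and contains $HK\setminus\Lambda_0$. Hence
\begin{equation}\label{eq:U}
S^3\setminus\inte E\subset U\cup\Lambda_0,\qquad \Lambda_0\subset E\setminus U,\qquad gU\subset\inte E\quad(g\in G\setminus H).
\end{equation}

\begin{prop}\label{prop:straight}
There is a homeomorphism $h$ of $S^3$ which is the identity outside $U$ and satisfies $h(wx)=w*h(x)$ for all $w\in W$.
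\end{prop}
\begin{proof}
Move $q$ to the origin by some $\tau\in\mathbf{SO}(2,1)$, and work in the coordinate $y=\tau(x)$. Put $u=\tau(o)$. Now $W\subset\mathbf O(2)$, the complex lines through $q$ meet $S^3$ in the Hopf circles, and
\[
f_w(x)=\frac{1-\langle y,w^{-1}u\rangle}{1-\langle y,u\rangle}.
\]
The vector $y/(1-\langle y,u\rangle)$ is a constant multiple of the first two coordinates of $\tau\mathbf x$. So it is affine in $x$, and equals $\tau'(q)(x-q)$. Let $\Phi_0(y)$ be the unit vector in its direction. Then $\Phi_0$ is a homeomorphism of $S^3$ which preserves each Hopf circle, and $\Phi_0(w*y)=w\Phi_0(y)$.

Put $Y=S^3\setminus U\subset E$. It suffices to find a homeomorphism $\Psi$ which commutes with $W$ and equals $\Phi_0$ on $Y$, since we can then take $h=\Phi_0^{-1}\Psi$.

\smallskip
\emph{A monotone map.} Let $\Pi\subset\ball$ be the convex hull of $Wu$. Let $\nu(y)$ be the point nearest to $0$ of the convex polygon $1-\langle y,\Pi\rangle$, which may be degenerate. Put
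\[
\phi(y)=-\arg\nu(y)\in(-\pi/2,\pi/2),\qquad \Phi(y)=e^{i\phi(y)}y .
\]
The function $\phi$ is continuous and $W$-invariant. By Lemma \ref{lem:E}(3), the nearest point for $y\in E$ is the vertex $1-\langle y,u\rangle$. So $\Phi=\Phi_0$ on $E$.

On a Hopf circle write $y=e^{i\theta}y_0$ and $\Phi(y)=e^{i\Theta}y_0$, with $\Theta=\theta+\phi$. The polygon $\langle y_0,\Pi\rangle$ lies in the open unit disc, and $-\Theta$ is the argument of the shortest vector from this polygon to $e^{-i\theta}$. So $\Theta$ is constant while the nearest point runs along a side, and increases while it rests at a vertex. Thus $\Theta$ is nondecreasing in $\theta$.

Every $p\in Y$ has a neighbourhood in its Hopf circle that is contained in $E$. This is clear if $p\in\inte E$. Otherwise, by \eqref{eq:U}, we may apply an element of $H$ and assume that $p$ is one of the points $p_k$. Its Hopf circle is then the boundary of the mirror of $I_1$, which lies in $\partial K$, and $p\notin gK$ for $g\in H\setminus\{1\}$. This proves the claim. Since $\Phi_0$ is injective, no interval on which $\Theta$ is constant contains a point of $WY$.

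\smallskip
\emph{Making it strictly monotone.} Let $\chi(y)$ be one tenth of the spherical distance from $\Phi(y)$ to the compact set $\Phi(WY)$. Define
\[
\Psi(y)=e^{-i\chi(y)\phi(y)}\,\Phi(y).
\]
This map is continuous, commutes with $W$, and equals $\Phi_0$ on $Y$. On a Hopf circle its angle is $\Theta-\chi\phi$. For $\theta_1<\theta_2$, the increment of this angle is
\[
(1-\chi_1)(\Theta_2-\Theta_1)+\chi_1(\theta_2-\theta_1)-(\chi_2-\chi_1)\phi_2
\ \geq\ \tfrac12(\Theta_2-\Theta_1)+\chi_1(\theta_2-\theta_1).
\]
Here we used $\chi_1\leq\pi/10$, $|\chi_2-\chi_1|\leq(\Theta_2-\Theta_1)/10$ and $|\phi_2|<\pi/2$. If the right side vanished, then $\Theta$ would be constant on $[\theta_1,\theta_2]$ and $\chi_1=0$. The maximal interval of constancy would then contain a point of $WY$, which we have excluded. So $\Psi$ is a bijection of every Hopf circle, and hence a homeomorphism.
\end{proof}

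\subsection{Proof of Theorem \ref{thm:dom}}\label{sub:klein}
Put $E'=h^{-1}(E)$. Parts (1) and (2) of Lemma \ref{lem:E} hold for $E'$ and the original action of $W$, with $h^{-1}(E\cap\partial K)$ in place of $E\cap\partial K$. The inclusions \eqref{eq:U} also hold for $E'$. Let
\[
D=\bigcap_{g\in G}gE'\setminus\Lambda_0 .
\]
By \eqref{eq:U}, $D\cap U=E'\cap U$ and $X\cap U=E\cap U$. The maps $ghg^{-1}$ on the disjoint sets $gU$, $g\in G/H$, extend by the identity to a $G$-equivariant homeomorphism $\hat h$ of $S^3$. It takes $D$ onto $X$.

\smallskip
\textbf{Ping-pong.} For $g\in G\setminus H$ and $w\in W\setminus H$ we have
\[
w(E'\setminus\Lambda_0)\subset U,\qquad gU\subset\inte E',\qquad w(\inte E')\subset S^3\setminus E'\subset U .
\]
Only the first inclusion is new. The set $w(E'\setminus\Lambda_0)$ misses $\inte E'$ by Lemma \ref{lem:E}(1). It misses $\Lambda_0$ by Lemma \ref{lem:E}(2), because $I_1$ fixes the points $p_k$. So it lies in $U$.

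Every element of $\Gamma\setminus G$ has the form $\gamma=g_0w_1g_1\cdots w_ng_n$, with $n\geq1$, $w_j\in W\setminus H$, $g_j\in G$, and $g_j\notin H$ for $0<j<n$. The three inclusions show that $\gamma(\inte D)$ misses $D$. They also show that $\gamma D$ misses $D$ when $n\geq2$. The interior of $D$ is nonempty, since that of $X$ is. Hence $\Gamma=G*_HW$, the group $\Gamma$ is discrete, and $\gamma D$ meets $D$ only for $\gamma$ in the finite set $GWG$.

\smallskip
\textbf{Local tessellation.} Let $x\in D\setminus\inte D$. After applying an element of $G$, we have $x\in\partial E'\setminus\Lambda_0$. All points of $Wx\cap E'$ then lie in $U$, where $D$ coincides with $E'$. Since $WE'=S^3$, the set $WD$ contains a neighbourhood of $x$. So $\Gamma D$ is open, and the translates of $D$ are locally finite in it. The action on $\Gamma D$ is therefore properly discontinuous, and $\Gamma D\subset\Omega$.

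\smallskip
\textbf{Completeness.} Let $x\in\Omega$ be as in Lemma \ref{lem:min}; this property is preserved by $G$. The orbit of $x$ misses $\Lambda_0$, which consists of parabolic fixed points. If $x\notin D$, we may therefore assume that $x\notin E'$. Choose $w\in W\setminus H$ with $wx\in E'$. By \eqref{eq:cocycle},
\[
|f_{w^{-1}}(wx)|=1/|f_w(x)|\leq1,
\]
so $wx\notin\inte E$ by Lemma \ref{lem:E}(3). For $g\in G\setminus H$, \eqref{eq:U} now gives $wx\notin gU$, and so $wx\in gE'$. Thus $wx\in D$. This proves that $\Omega=\Gamma D=\Gamma^+D$.

\smallskip
\textbf{The quotient.} The stabilizer of a point of $\Omega$ is finite, so it is conjugate into $G$ or $W$. The even elements of these groups act freely on $S^3$. Hence $\Gamma^+$ acts freely on $\Omega$.

By local finiteness, $M_m$ is the quotient of $D$ by the orbit relation of $\Gamma^+$. By the ping-pong step and Lemma \ref{lem:E}(2), an element taking one point of $D$ to another is a product of elements of $G$ and copies of $I_1$, each copy being applied to a point of $\hat h^{-1}(S)$. Rewrite an even product using the coset representatives $1$ and $J$. It becomes a product of powers of $B$ and of the pairing $I_1J:J\hat h^{-1}(S)\to\hat h^{-1}(S)$ and its inverse. The homeomorphism $\hat h$ carries this pairing to $\sigma$. \qed

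\section{The 3-manifold at infinity of the even subgroup of $\Delta_{3,m,\infty;\infty}$}\label{sec:mfd}

Let $C=Q\cap X$. This is the circle $\re(x-q)=0$ if $m<\infty$, and it is empty if $m=\infty$. Put $X^\circ=X\setminus GC$, and let $M^\circ$ be its image in $M_m$. We show that $M^\circ$ is the magic manifold, and then put $C$ back.

\subsection{The structure of $M^\circ$}
Let $Z$ be the 2-skeleton of $P$ with $\overline\ball$ removed. By Lemma \ref{lem:P}, it consists of six triangles and nine punctured squares. The part $\Sigma=\partial F\setminus\overline\ball$ of $Z$ is a thrice-punctured sphere.

Project radially from $o$. This is $G$-equivariant and identifies $S^3\cap P$ with $\partial P\setminus\ball$. Inside $F$, project radially from the midpoint of $p_1$ and $p_{-1}$, which lies in $\ball$, in the interior of $F$, and on the mirror of $I_1$. This identifies the part of $X^\circ$ in $F$ with a collar $\Sigma\times[0,1]$, running from $\Sigma$ to $S\setminus C$. Use the $G$-translates of this collar in the other facets. By Theorem \ref{thm:dom},
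\begin{equation}\label{eq:cyl}
M^\circ=Z/\langle B\rangle\ \cup\ \bigl(J\Sigma\times[0,1]\bigr).
\end{equation}
One end of the cylinder is attached by the inclusion of $J\Sigma$. The other is attached by $\sigma=RJ:J\Sigma\to\Sigma$, where $R$ is the involution of $\Sigma$ induced by the straight action of $I_1$. It fixes the three arcs of $\Sigma$ on the mirror and exchanges their two sides.

An isotopy of $R$ does not change $M^\circ$, so we may suppose for a moment that $R$ respects product structures on the annular ends of $\Sigma$. Over the annular end of a square, $X^\circ$ is the product of that annulus with an interval. Each end of $M^\circ$ is therefore a mapping torus of $S^1\times[0,\infty)$. As $M^\circ$ is orientable, it is the interior of a compact manifold bounded by tori.

\subsection{The 3-manifold at infinity of $\Delta_{3,\infty,\infty;\infty}$}

\begin{prop}\label{prop:pi1}
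For every $m$, the group $\pi_1(M^\circ)$ has the presentation \eqref{eq:wirt}.
\end{prop}
\begin{proof}
Retract each punctured square onto its boundary, radially from its point of $\Lambda_0$ or from a $B$-translate of $q$. This retracts $Z$ onto the union of the six triangles. It retracts $\Sigma$ onto the union of the two triangles of $F$ and the three edges joining them, and preserves the sign of $\im\ell$ there. The points $e_k$ divide this union into two contractible halves, and the map induced by $R$ fixes the $e_k$ and exchanges the halves. So, up to homotopy relative to the $e_k$, it exchanges $(z_0,z)$ with $(z_1,z)$ and reverses the three edges.

Write $(j,k)$ for the vertex $(z_j,z_k)$. Then $B(j,k)=(j+1,k-1)$, and up to homotopy
\[
\sigma(k,0)=(1,k),\qquad \sigma(k,1)=(0,k).
\]
Modulo $B$ there are three vertices, indexed by $j+k$, and six edges:
\[
\alpha_{j+k}:(j,k)\to(j+1,k),\qquad \beta_{j+k}:(j,k)\to(j,k+1).
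\]
The triangles give $\alpha_0\alpha_1\alpha_2=\beta_0\beta_1\beta_2=1$. Let $a_k$ and $b_k$ be the paths crossing the cylinder in \eqref{eq:cyl} from $(k,0)$ and from $(k,1)$. The edges of the prism $JF$ give the relations in Table \ref{tab:rel}.

\begin{table}[!htbp]
\caption{The relations given by the edges of $JF$, for $k\in\Z/3$.}\label{tab:rel}
\centering
\begin{tabular}{c|c|c}
\toprule
\textbf{Edge} & \textbf{Image under $\sigma$} & \textbf{Relation}\\
\midrule
$(k,0)\to(k+1,0)$ & $(1,k)\to(1,k+1)$ & $\alpha_ka_{k+1}=a_k\beta_{k+1}$\\
$(k,1)\to(k+1,1)$ & $(0,k)\to(0,k+1)$ & $\alpha_{k+1}b_{k+1}=b_k\beta_k$\\
$(k,0)\to(k,1)$ & $(1,k)\to(0,k)$ & $\beta_kb_k=a_k\alpha_k^{-1}$\\
\bottomrule
\end{tabular}
\end{table}

Collapse the maximal tree $\alpha_0\cup\alpha_1$, so that every $\alpha_k=1$. The relations become
\begin{equation}\label{eq:beta}
\beta_k=a_{k-1}^{-1}a_k=b_k^{-1}b_{k+1}=a_kb_k^{-1},
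\end{equation}
and they imply $\beta_0\beta_1\beta_2=1$. Eliminating the $\beta_k$ gives \eqref{eq:wirt}.
\end{proof}

By Proposition \ref{prop:rigid}, this isomorphism is induced by a homeomorphism $M^\circ\to 6^3_1$. Since $M^\circ=M_\infty$ when $m=\infty$, Theorem \ref{thm:magic} is proved.

\subsection{The 3-manifold at infinity of $\Delta_{3,m,\infty;\infty}$}
Now let $m<\infty$. Give $\R^2$ a $W$-invariant inner product. For $x\in S^3$ near $C$, write $x-q=\eta'+i\eta''$ with $\eta',\eta''\in\R^2$. The map
\[
x\longmapsto\bigl(\eta''/|\eta''|,\ \eta'/|\eta''|\bigr)
\]
identifies a neighbourhood of $C$ with $S^1\times D^2$, in which $X$ is $S^1\times(V\cap D^2)$. The pairing $\sigma$ extends as the straight action of $I_1J$. This rotates both factors through $2\pi/m$, in the direction that we call positive. So $M_m$ is a Dehn filling of $M^\circ$ by the solid torus $(S^1\times D^2)/\langle\sigma\rangle$.

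Consider two loops on the boundary of this solid torus. The loop $\delta$ runs once along $S^1$ in the positive direction. The loop $t$ leaves $X$ through $JS$, comes back through $S$, and returns to its starting point along $S^1$ through the angle $-2\pi/m$. It lifts to a path which turns both factors through $-2\pi/m$. Hence $t^m\delta$ is the meridian of the solid torus.

To express these loops in our generators, push them along $Q$ to $\partial Q$. On $Q$, the $S^1$-coordinate is the direction from $q$. The sector $q+iV$ in the plane of $Q$ is given by $\im\ell\leq0$ and $\im\ell\circ J\leq0$. By Lemma \ref{lem:P}(2), it meets $\partial Q$ in the path from $Je_0$ through the vertex $(0,0)$ to $e_0$. The sector has angle $2\pi/m<\pi$, and $\sigma$ takes the direction of $Je_0$ to that of $e_0$. So this path is a positive turn through $2\pi/m$.

It follows that $\delta$ runs through $(0,0),(1,0),(1,1),(0,1)$ in this order. For $t$, we may take the loop which crosses the cylinder from $Je_0$ to $e_0$ and returns through $(0,0)$. Using \eqref{eq:beta} and the fact that $a_0$ commutes with $\lambda$, we get
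\[
t=a_0\alpha_0^{-1}=a_0,\qquad
\delta=\alpha_0\beta_1\alpha_1^{-1}\beta_0^{-1}=a_0^{-1}a_1a_0^{-1}a_2=a_0^{-2}\lambda .
\]
The meridian is therefore $a_0^{m-2}\lambda$. In a hyperbolic manifold, non-isotopic essential simple curves on the cusp tori are not freely homotopic. So our homeomorphism $M^\circ\to6^3_1$ takes the meridian to the slope $m-2$ on component $0$. This proves Theorem \ref{thm:fill}.

\subsection{The 3-manifold at infinity of $\Delta_{3,4,\infty;\infty}$}
Eliminate $b_k=a_k^{-1}a_{k-1}a_k$ from \eqref{eq:wirt}. The three remaining relations say that $a_k$ commutes with $a_{k+1}a_k^{-1}a_{k-1}$, and we may discard the one with $k=2$. The filling relation $a_0^{m-2}\lambda=1$ reads
\[
a_2=a_0a_1^{-1}a_0^{1-m},
\]
and it implies the relation with $k=0$. In the generators $t=a_0$ and $s=a_1^{-1}a_0$, the relation with $k=1$ says that $ts^{-1}$ commutes with $tst^{-m}s$. Their commutator is
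\[
ts^{-1}\cdot tst^{-m}s\cdot st^{-1}\cdot s^{-1}t^ms^{-1}t^{-1}.
\]
Reducing it cyclically gives
\[
\pi_1(M_m)=\langle\, s,t\mid st^{-m}s^2t^{-1}s^{-1}t^ms^{-2}t\,\rangle .
\]
For $m=4$ this is exactly \eqref{eq:census}. By Proposition \ref{prop:rigid}, $M_4$ is homeomorphic to $m295$, which proves Theorem \ref{thm:m295}.

\end{document}
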